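\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bG}{\boldsymbol{\Gamma}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\cone}{\mathcal{C}}
\newcommand{\sol}{\mathcal{P}}
\newcommand{\wts}{\mathcal{W}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\title{Attractor flow trees and the existence of multi-centre black holes in symmetric supergravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study the existence of stationary supersymmetric bound states of black holes in four-dimensional $\mathcal N=2$ supergravity. The {\em split attractor flow conjecture} predicts that such a state exists exactly when its charges admit a tree of attractor flows. We prove this for any number of centres, and for every theory with a symmetric scalar manifold except the one based on $E_{7(-25)}$. Solutions are required to be regular outside the centres and free of closed timelike curves. For a primitive total charge and generic moduli the equivalence holds as stated. For prescribed constituents and arbitrary moduli it holds up to merging centres that are able to coalesce, provided that infinitely separated clusters are admitted on walls of stability. The theories covered include the $STU$ model and all one-modulus Calabi--Yau compactifications at large volume.
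\end{abstract}

\section{Introduction}

In 2000, F. Denef \cite{D} showed that the supersymmetric (BPS) black holes of four-dimensional $\mathcal N=2$ supergravity can bind into stationary molecules, and proposed that {\em such a molecule exists precisely when its constituents are the endpoints of a tree of attractor flows}. (An attractor flow is the path traced by the scalar fields of a spherically symmetric BPS black hole.) The proposal replaces a global question about a spacetime by a question about finitely many line segments. It has since become a standard tool for describing BPS spectra and their wall-crossing \cite{DM,AP}.

The theory enters the problem only through a symplectic vector space $(V,\ip{\cdot}{\cdot})$ of charges, an open cone $\cone\subset V$ of regular BPS charges, and the {\em entropy function} $\Sigma:\cone\to(0,\infty)$, which is homogeneous of degree two \cite{BD}. Let $\bG=(\Gamma_a)_{a\in A}$ be a finite family of charges.\footnote{It is convenient to allow some $\Gamma_a$ to vanish. Such charges play no role and may be deleted.} We write $\kappa_{ab}=\ip{\Gamma_a}{\Gamma_b}$, $\Gamma_B=\sum_{a\in B}\Gamma_a$ and $\Gamma=\Gamma_A$. A {\em background} is a vector $h\in\cone$ with $\ip{\Gamma}{h}=0$. It encodes the scalar fields at infinity. Given distinct points $x_a\in\R^3$, put $r_a=|x-x_a|$, $r_{ab}=|x_a-x_b|$ and
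\[
H(x)=h+\sum_{a}\frac{\Gamma_a}{r_a},\qquad x\in X:=\R^3\setminus\{x_a:a\in A\}.
\]
Suppose that $H(X)\subset\cone$ and that {\em Denef's equations} hold:
\begin{equation}\label{denef}
\ip{\Gamma_a}{h}+\sum_{b\ne a}\frac{\kappa_{ab}}{r_{ab}}=0\qquad(a\in A).
\end{equation}
The associated {\em multi-centre spacetime} is $\R\times X$ with the metric
\begin{equation}\label{metric}
g=-\Sigma(H)^{-1}(dt+\omega\cdot dx)^2+\Sigma(H)\,|dx|^2,\qquad \curl\omega=\ip{\nabla H}{H}.
\end{equation}
The condition $H(X)\subset\cone$ is a nonlinear inequality at every point of space, and it can fail on the whole solution set of \eqref{denef} \cite[Section 3.3.2]{MPS}. To be physically acceptable the spacetime must also be {\em chronological}, that is, free of closed timelike curves. Both conditions are usually tested numerically.

In these variables an attractor flow is a ray $s\mapsto h+s\Gamma$, and trees can be defined recursively. A family with one element has a {\em flow tree} in $h$ if $h+s\Gamma\in\cone$ for all $s\ge0$. A larger family has one if there are $\tau\ge0$ and a partition of $A$ into non-empty sets $L,R$ such that
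\begin{itemize}
\item $h+s\Gamma\in\cone$ for $0\le s\le\tau$, and $\ip{\Gamma_L}{h+\tau\Gamma}=0$;
\item the subfamilies indexed by $L$ and by $R$ have flow trees in $h+\tau\Gamma$.
\end{itemize}
Each vertex then lies on a wall of marginal stability, as in the usual definition (Remark \ref{rem:trees}). Denef's proposal reads as follows; see also \cite[Section 2.3]{BEMV}.

\begin{conjecture}\label{conj}
A well-behaved multi-centre solution with given charges and background exists if and only if a flow tree does.
\end{conjecture}

Denef and Moore \cite{DM} formulated a finer version, with a bijection between trees and components of the solution space. That version was later found not to be correct \cite[Section 5.3]{ADJM}, and it is the existence statement that concerns us. Two familiar phenomena have to be built into it.

First, on a wall of stability some centres may be infinitely far from the others. We therefore define a {\em BPS configuration} of $\bG$ in $h$ to be a partition of $A$ into {\em clusters}, together with a chronological multi-centre spacetime with background $h$ for each cluster. If $\ip{\Gamma_B}{h}\neq0$ for all proper non-empty $B\subset A$, there can be only one cluster.

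Second, there are {\em scaling solutions}, in which several centres approach one another and form a single black hole. These are attached to unsplit flows \cite[Section 3.8]{DM}. Call $B\subset A$, with $|B|\ge2$, {\em collapsible} if there is a sequence of metrics $d^k$ on $B$ such that
\[
\max_{a,b\in B}d^k_{ab}\to0\qquad\text{and}\qquad \sum_{b\in B\setminus\{a\}}\frac{\kappa_{ab}}{d^k_{ab}}\ \text{ stays bounded for each }a\in B.
\]
A pair is collapsible only if $\kappa_{12}=0$. A triple is collapsible only if $\kappa_{12},\kappa_{23},\kappa_{31}$ all vanish, or have a common sign and absolute values obeying the triangle inequalities. Conditions of this kind for more centres are studied in \cite{DP}. A {\em contraction} of $\bG$ is a family obtained from it in finitely many steps, possibly none, each of which replaces a collapsible subfamily by its total charge.

We prove Conjecture \ref{conj} in the following form. The {\em total entropy} of a family is $\pi\sum_a\Sigma(\Gamma_a)$, with $\Sigma$ extended by continuity to $\overline\cone$.

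\begin{theorem}\label{main}
Consider an $\mathcal N=2$ supergravity theory whose vector multiplet scalar manifold is a symmetric space other than $E_{7(-25)}/(E_6\times U(1))$. Let $\bG$ be a finite family of charges and $h$ a background.
\begin{itemize}
\item[(i)] If $\bG$ has a flow tree in $h$, then some contraction of $\bG$, with at least the same total entropy, has a BPS configuration in $h$.
\item[(ii)] If $\bG$ has a BPS configuration in $h$, then some contraction of $\bG$ has a flow tree in $h$.
\end{itemize}
Moreover, every spacetime in a BPS configuration is stably causal.
\end{theorem}

Contractions and clusters disappear from the statement in two situations.

\begin{corollary}\label{cor:exact}
In these theories, suppose that no subfamily of $\bG$ is collapsible, and that $\ip{\Gamma_B}{h}\ne0$ for all proper non-empty $B\subset A$. Then there is a chronological multi-centre spacetime with charges $\bG$ and background $h$ if and only if $\bG$ has a flow tree in $h$.
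\end{corollary}

The first hypothesis holds, for instance, if $A$ can be ordered so that $\kappa_{ab}>0$ whenever $a<b$.

\begin{corollary}\label{cor:total}
In these theories, let $\Gamma$ be a primitive vector of a lattice $\Lambda\subset V$, and let $h$ be a background with $\ip{\Gamma'}{h}\neq0$ for all $\Gamma'\in\Lambda\setminus\mathbb Z\Gamma$. Then there is a chronological multi-centre spacetime with background $h$, charges in $\Lambda$ and total charge $\Gamma$ if and only if there is a flow tree in $h$ with charges in $\Lambda$ and total charge $\Gamma$.
\end{corollary}

We make no claim about the $E_{7(-25)}$ model, about non-symmetric geometries, or about the finiteness of the number of trees, which is also conjectured in \cite{DM}. Part (ii) does not address solutions that contain closed timelike curves, and we do not know whether the contraction can always be omitted in part (i).

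Earlier evidence for Conjecture \ref{conj} comes from special configurations, such as two-centre and halo solutions \cite{D,DM,ADJM,FMO}, and from counts of BPS states \cite{BEMV,AP}. The counting formula suggested by the conjecture was proved for quivers with potential by Arg\"uz and Bousseau \cite{AB}, but that theorem does not involve the spacetime. Our overall strategy is the heuristic one of \cite{D,DM}: move the background along the attractor flow until the solution falls apart, or reverse this process to assemble it. To justify it, one must show that no singularity or closed timelike curve appears on the way, and that solutions of \eqref{denef} do not simply cease to exist.

We settle the first point by means of a quadratic form. The idea that causality should be governed by the positivity of a matrix built from \eqref{denef} is due to \'Avila, Ram\'irez and Ruip\'erez \cite{ARR}. They conjectured such a criterion for smooth five-dimensional geometries, proved it for two centres and tested it numerically. We settle the second point by a minimum principle for Denef's equations.

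Section \ref{sec:prel} collects the algebraic facts that we need about the theories. Section \ref{sec:pos} characterizes chronology by positivity, and shows that it survives both perturbations and limits. Section \ref{sec:proof} contains the minimum principle and the proofs of Theorem \ref{main} and its corollaries.

\section{Preliminaries on multi-centre spacetimes}\label{sec:prel}

The symmetric scalar manifolds were classified by Cremmer and Van Proeyen \cite{CVP}. They consist of the series with duality groups $SL(2,\R)\times SO(2,n)$ and $U(1,n)$, the $t^3$ model, and four ``magic'' models, with groups $Sp(6,\R)$, $SU(3,3)$, $SO^*(12)$ and $E_{7(-25)}$. The $STU$ model is the case $n=2$ of the first series, and the $t^3$ model describes one-modulus Calabi--Yau compactifications at large volume.

We use the standard description of the BPS cone; see \cite{BFGM}. There is an invariant quartic polynomial $I_4$ on $V$ (a perfect square for $U(1,n)$), the cone $\cone$ is a connected component of $\{I_4\neq0\}$, and $\Sigma=\sqrt{I_4}$ on it. The duality group and dilations together act transitively on $\cone$. The charges attracted to a given point of the scalar manifold form a real plane parametrized by the central charge $z\in\C$. In the normalization of \eqref{metric}, on this plane $\Sigma=|z|^2$ and $\ip{\Gamma}{\Gamma'}=\pm2\operatorname{Im}(\bar zz')$.

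\begin{lemma}\label{lem:structure}
For each theory in Theorem \ref{main} there are a real symplectic vector space $(S,J)$, a real vector space $E$ with a non-degenerate symmetric bilinear form $(\cdot,\cdot)$, and a bilinear map $V\times S\to E$, $(\Gamma,\xi)\mapsto\Gamma\xi$, with the following properties. Write $Q_\Gamma(\xi)=(\Gamma\xi,\Gamma\xi)$.
\begin{itemize}
\item[(a)] $(\Gamma\xi,\Gamma'\eta)-(\Gamma'\xi,\Gamma\eta)=\ip{\Gamma}{\Gamma'}J(\xi,\eta)$.
\item[(b)] The positive index of $E$ equals $\dim S$, and $\cone$ is a connected component of $\{H\in V:Q_H>0\}$.
\item[(c)] For $H\in\overline\cone$ we have $\det Q_H=\Sigma(H)^{\dim S}$ in a suitable fixed basis, and $\Sigma(H)$ is the largest number $s$ such that
\[
Q_H(\xi)+Q_H(\eta)\ge2sJ(\xi,\eta)\qquad\text{for all }\xi,\eta\in S.
\]
\end{itemize}
\end{lemma}

\begin{proof}
It suffices to check (c) on $\cone$. On $\partial\cone$ the form $Q_H$ is then degenerate, so the largest $s$ is $0=\Sigma(H)$.

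For $SL(2,\R)\times SO(2,n)$, take $S=\R^2$ with its area form, $E=\R^{2,n}$ and $V=\operatorname{Hom}(S,E)$. If $p,q\in E$ are the columns of $\Gamma$, then $\ip{\Gamma}{\Gamma'}=(p,q')-(p',q)$ and $I_4=(p,p)(q,q)-(p,q)^2=\det Q_\Gamma$. The cone $\cone$ consists of those $\Gamma$ whose columns span a positive plane with a fixed orientation. This gives (a) and (b), and (c) follows by passing to a $Q_H$-orthonormal basis.

For $SO^*(12)$, let $S=\C^6\oplus(\C^6)^*$ be the vector representation. The charge space $V$ is a real form of the half-spin representation $\Lambda^{\rm ev}\C^6$. Let $E=\Lambda^{\rm odd}\C^6$, and let $\Gamma\xi=u\wedge\Gamma+\iota_v\Gamma$ be Clifford multiplication by $\xi=(u,v)$. We regard $S$ and $E$ as real spaces, of dimensions $24$ and $64$. For the standard Hermitian product, the subalgebra $\mathfrak u(6)$ acts on $E$ by skew-Hermitian operators preserving the degree. Its Cartan complement acts by Hermitian operators changing the degree by $\pm2$. Hence the real part of the standard product, with its sign reversed on $\Lambda^3$, is an invariant form. Its signature is $(24,40)$.

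The left side of (a) is an equivariant map $\Lambda^2V\to\Lambda^2S^*$. After complexification $\Lambda^2V=\mathbf1\oplus\mathbf{495}$, whereas $S^*\otimes S^*$ contains only copies of $\mathbf1$, $\mathbf{66}$ and $\mathbf{77}$. So (a) holds for some invariant skew form $J$. The charges attracted to the point fixed by $U(6)$ are $\Gamma=z\cdot1+\bar z\,{\rm vol}$, for a suitable unit vector ${\rm vol}\in\Lambda^6$. For these,
\[
(\Gamma\xi,\Gamma'\xi')=\operatorname{Re}\big(\bar zz'\,\bar u\cdot u'+z\bar z'\,\bar v\cdot v'\big).
\]
Thus $Q_\Gamma(\xi)=|z|^2|\xi|^2$ and $J(\xi,\xi')=\pm\operatorname{Im}(\bar u\cdot u'-\bar v\cdot v')$. This proves (c) on that plane, and by transitivity on $\cone$. It also shows that $Q_H>0$ on $\cone$ and that the polynomials $\det Q_H$ and $I_4(H)^{12}$ coincide, which gives (b).

The remaining theories are truncations of these. Their charge spaces are the symplectic subspaces
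\[
\C^{1,n}\subset\operatorname{Hom}(\R^2,\R^{2,2n}),\qquad \operatorname{Sym}^3\R^2\subset\operatorname{Hom}(\R^2,\R^{2,2}),
\]
and the subspaces for $Sp(6,\R)$ and $SU(3,3)$ of the charge space for $SO^*(12)$. In each case $I_4$ and $\Sigma$ are obtained by restriction, and (a)--(c) are inherited.
\end{proof}

Next we record the usual string-free solution for $\omega$ (compare \cite{BD,BW}), in a form suited to our purpose. Put
\[
n_a=\frac{x-x_a}{r_a},\qquad P_{ab}=r_a+r_b+r_{ab}.
\]

\begin{lemma}\label{lem:omega}
If \eqref{denef} holds, then the smooth vector field
\begin{equation}\label{omega}
\omega=-\sum_{a\ne b}\frac{\kappa_{ab}}{r_{ab}}\,\frac{n_a\times n_b}{P_{ab}}
\end{equation}
satisfies $\curl\omega=\ip{\nabla H}{H}$ on $X$.
\end{lemma}

\begin{proof}
By \eqref{denef}, $\ip{\nabla H}{H}=\sum_{a\neq b}\kappa_{ab}(r_b^{-1}-r_{ab}^{-1})\nabla r_a^{-1}$. So it is enough to show that
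\[
\curl\frac{2\,n_a\times n_b}{P_{ab}}=\Big(1-\frac{r_{ab}}{r_b}\Big)\nabla\frac1{r_a}-\Big(1-\frac{r_{ab}}{r_a}\Big)\nabla\frac1{r_b}.
\]
Use prolate coordinates, with $r_{ab}=2\ell$, $r_a=\ell(\lambda+\mu)$, $r_b=\ell(\lambda-\mu)$, and azimuth $\varphi$ about the axis directed from $x_a$ to $x_b$. Then $2\,n_a\times n_b/P_{ab}=\psi\nabla\varphi$, where $\psi=2(\lambda-1)(1-\mu^2)/(\lambda^2-\mu^2)$. Its curl is
\[
-\frac{\psi_\mu\nabla\lambda}{\ell(\lambda^2-1)}+\frac{\psi_\lambda\nabla\mu}{\ell(1-\mu^2)}
=\frac{4\mu(\lambda-1)\nabla\lambda+2(2\lambda-\lambda^2-\mu^2)\nabla\mu}{\ell(\lambda^2-\mu^2)^2},
\]
and expanding the right side of the claimed identity gives the same expression.
\end{proof}

Since $X$ is simply connected, any other choice of $\omega$ differs from \eqref{omega} by a gradient, which is absorbed in $t$. We always use \eqref{omega}.

Finally, it is useful to describe clusters and positions together. Given a partition of $A$ into clusters, and distinct points $x_a\in\R^3$ within each cluster, define the {\em weights} by $w_{ab}=1/r_{ab}$ if $a\ne b$ lie in the same cluster, and $w_{ab}=0$ otherwise. The set $\wts$ of all matrices $w$ so obtained is closed in $[0,\infty)^{A\times A}$. Indeed, along a convergent sequence the relation ``$r_{ab}$ stays bounded'' is an equivalence relation, by the triangle inequality, and within each class the points subconverge after a translation. Denef's equations for all the clusters together read
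\begin{equation}\label{denefw}
\ip{\Gamma_a}{H_a}=0\quad(a\in A),\qquad\text{where}\quad H_a:=h+\sum_bw_{ab}\Gamma_b .
\end{equation}
We write $\sol(h)\subset\wts$ for the set of weights of the BPS configurations of $\bG$ in $h$.

\section{From chronology to a positive quadratic form}\label{sec:pos}

For $w\in\wts$ and $h\in\cone$, define a bilinear form on tuples $\bxi=(\xi_a)\in S^A$ by
\[
M(\bxi,\bxi')=\sum_a(\Gamma_a\xi_a,H_a\xi'_a)-\sum_{a\ne b}w_{ab}(\Gamma_a\xi_a,\Gamma_b\xi'_b).
\]
The associated quadratic form is
\begin{equation}\label{M}
M(\bxi)=\sum_a(\Gamma_a\xi_a,h\xi_a)+\sum_{a\ne b}w_{ab}\big(\Gamma_a\xi_a,\Gamma_b(\xi_a-\xi_b)\big).
\end{equation}
If \eqref{denefw} holds, the bilinear form is symmetric by Lemma \ref{lem:structure}(a). It depends on its first argument only through the vectors $\Gamma_a\xi_a$, and by symmetry the same is then true of its second argument.

\begin{theorem}\label{thm:pos}
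Let $h\in\cone$, and let distinct points $x_a\in\R^3$ satisfy \eqref{denef}. The following are equivalent.
\begin{itemize}
\item[(i)] $H(X)\subset\cone$, and the metric \eqref{metric} is chronological.
\item[(ii)] $Q_{\Gamma_a}\ge0$ for all $a$, and $M\ge0$.
\item[(iii)] $Q_{\Gamma_a}\ge0$ for all $a$, and $M(\bxi)>0$ unless $\Gamma_a\xi_a=0$ for all $a$.
\end{itemize}
When they hold, we have on $X$, for all $\xi,\eta\in S$,
\begin{equation}\label{key}
Q_H(\xi)+Q_H(\eta)-2|\omega|J(\xi,\eta)\ \ge\ Q_h(\xi)+Q_h(\eta)+\sum_a\frac{Q_{\Gamma_a}(\xi)+Q_{\Gamma_a}(\eta)}{r_a^2}.
\end{equation}
In particular $\Sigma(H)\ge\Sigma(h)+|\omega|$, and the spacetime is stably causal.
\end{theorem}

\begin{proof}
It is clear that (iii) implies (ii). The rest of the proof takes four steps.

\smallskip
{\em Step 1: (ii) implies \eqref{key} and (i).} Fix $x\in X$ and a unit vector $e$, and consider the Hermitian matrix
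\[
K_{ab}=\frac{1+n_a\cdot n_b+i\,e\cdot(n_a\times n_b)}{P_{ab}}\qquad(a,b\in A),
\]
where $P_{aa}=2r_a$. In oriented coordinates with $e$ as third axis, the numerator is $1+n_a^3n_b^3+\bar z_az_b$, with $z_a=n_a^1+in_a^2$. So it is positive semidefinite. The same is true of
\[
\frac1{P_{ab}}=\int_0^\infty e^{-sr_a}e^{-sr_b}e^{-s|x_a-x_b|}\,ds,
\]
because $e^{-s|y|}$ has a positive Fourier transform on $\R^3$. By Schur's product theorem, $K_{ab}=\sum_m\bar c_{ma}c_{mb}$ for some complex numbers $c_{ma}$. The law of cosines gives
\begin{equation}\label{ReK}
K_{aa}=\frac1{r_a},\qquad 2\operatorname{Re}K_{ab}=\frac1{r_a}+\frac1{r_b}-\frac{r_{ab}}{r_ar_b}.
\end{equation}

Extend all forms complex bilinearly. Since $M$ is symmetric and non-negative, $M(\bar\bxi,\bxi)\ge0$ for every complex tuple $\bxi$. Let $\sigma=\xi+i\eta$ with $\xi,\eta\in S$. By Lemma \ref{lem:structure}(a),
\[
(\Gamma\bar\sigma,\Gamma'\sigma)=q(\Gamma,\Gamma')+i\ip{\Gamma}{\Gamma'}J(\xi,\eta),\qquad q(\Gamma,\Gamma'):=(\Gamma\xi,\Gamma'\xi)+(\Gamma\eta,\Gamma'\eta).
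\]
Take $\xi_a=c_{ma}\sigma$, sum over $m$, and take real parts. Using \eqref{ReK} and \eqref{omega} we obtain
\begin{align*}
0&\le\sum_a\frac{q(\Gamma_a,H_a)}{r_a}-\sum_{a\ne b}\frac{q(\Gamma_a,\Gamma_b)\operatorname{Re}K_{ab}-\kappa_{ab}J(\xi,\eta)\operatorname{Im}K_{ab}}{r_{ab}}\\
&=\sum_a\frac{q(\Gamma_a,h)}{r_a}+\frac12\sum_{a\ne b}\frac{q(\Gamma_a,\Gamma_b)}{r_ar_b}-(e\cdot\omega)J(\xi,\eta)\\
&=\frac12\Big(q(H,H)-q(h,h)-\sum_a\frac{q(\Gamma_a,\Gamma_a)}{r_a^2}\Big)-(e\cdot\omega)J(\xi,\eta).
\end{align*}
Choosing $e$ with $e\cdot\omega=|\omega|$ gives \eqref{key}.

With $\eta=0$ we get $Q_H\ge Q_h>0$. As $X$ is connected and $H\to h$ at infinity, Lemma \ref{lem:structure}(b) yields $H(X)\subset\cone$. Lemma \ref{lem:structure}(c) now gives $\Sigma(H)\ge\Sigma(h)+|\omega|$. Therefore $g^{-1}(dt,dt)=-\Sigma(H)+|\omega|^2/\Sigma(H)<0$, so the spacetime is stably causal, and in particular chronological.

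\smallskip
{\em Step 2: a consequence of chronology.} Assume (i) from now on. Letting $x\to x_a$ in $r_a^2Q_H>0$ shows that $Q_{\Gamma_a}\ge0$. For a polygonal path $c:[0,1]\to X$ put
\[
\mathcal A(c)=\int_0^1\big(\Sigma(H)|\dot c|-\omega\cdot\dot c\big)\,ds .
\]
If $c$ were a loop with $\mathcal A(c)=-\delta<0$, its lift with $\dot t=\Sigma(H)|\dot c|-\omega\cdot\dot c+\delta$ would be a closed timelike curve. (This way of lifting a loop, with a free constant adjusted to close up the fibre coordinate, is used for pp-waves in \cite{CFH}.) So $\mathcal A\ge0$ on loops.

As in the construction of Ma\~n\'e's action potential, let $f(x)$ be the infimum of $\mathcal A$ over paths from a fixed base point to $x$. It is finite, and $f(y)-f(x)\le\mathcal A(c)$ for every path $c$ from $x$ to $y$. Hence $f$ is locally Lipschitz, and
\begin{equation}\label{subsol}
|\omega+\nabla f|\le\Sigma(H)\qquad\text{almost everywhere in }X.
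\end{equation}

\smallskip
{\em Step 3: an integral identity.} Fix $\bxi\in S^A$. Let $\zeta:\R^3\to S$ be smooth, compactly supported, and equal to $\xi_a$ near $x_a$ for each $a$. Put
\[
W=\sum_a\frac{\Gamma_a\xi_a}{r_a},\qquad U=W-H\zeta .
\]
Then $U$ extends smoothly to $\R^3$ and equals $W$ near infinity. With summation over $i$,
\[
\Delta U=-H\Delta\zeta-2\,\partial_iH\,\partial_i\zeta
\]
is compactly supported in $X$. Comparing with \eqref{M} we see that $M(\bxi)=-\sum_a(\Gamma_a\xi_a,U(x_a))$. Green's formula therefore gives
\[
4\pi M(\bxi)=\int(W,\Delta U)=-\int(\partial_iU,\partial_iU)+\int(H\zeta,\Delta U).
\]
Integrating the term $(H\zeta,H\Delta\zeta)$ by parts, the last integral becomes
\[
\int\Big[(H\partial_i\zeta,H\partial_i\zeta)+(\partial_iH\,\zeta,H\partial_i\zeta)-(H\zeta,\partial_iH\,\partial_i\zeta)\Big].
\]
By Lemma \ref{lem:structure}(a), the last two terms add up to $\curl\omega\cdot\beta$, where the vector field $\beta=J(\zeta,\nabla\zeta)$ is compactly supported in $X$. One more integration by parts yields
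\begin{equation}\label{identity}
4\pi M(\bxi)=I(\zeta)-\int(\partial_iU,\partial_iU),\qquad I(\zeta):=\int\Big[\sum_iQ_H(\partial_i\zeta)+\omega\cdot\curl\beta\Big].
\end{equation}
Replacing $\omega$ by $\omega+\nabla f$ does not change $I(\zeta)$. In any oriented orthonormal frame, the third component of $\curl\beta$ is $2J(\partial_1\zeta,\partial_2\zeta)$. At each point choose the frame with third vector opposite to $\omega+\nabla f$. Then \eqref{subsol} and Lemma \ref{lem:structure}(c) show that the integrand is non-negative. Thus $I(\zeta)\ge0$.

\smallskip
{\em Step 4: (i) implies (ii) and (iii).} The subspace $\Pi=hS\subset E$ is positive definite of dimension $\dim S$, so $\Pi^\perp$ is negative definite. Let $p$ be the orthogonal projection onto $\Pi$. Since $Q_H>0$, the map $\xi\mapsto p(H\xi)$ is an isomorphism $S\to\Pi$ at each point of $X$. So there is a unique smooth $\zeta_0:X\to S$ with $p(H\zeta_0)=pW$. It tends to zero at infinity.

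Let $\chi$ be a smooth function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For small $\varepsilon>0$ set $\chi_a=\chi(r_a/\varepsilon)$, $\chi_\infty=1-\chi(\varepsilon|x|)$ and
\[
\zeta_\varepsilon=\sum_a\chi_a\xi_a+\Big(1-\chi_\infty-\sum_a\chi_a\Big)\zeta_0 .
\]
For this choice of $\zeta$,
\[
pU=\chi_\infty\,pW+\sum_a\chi_a\,p(W-H\xi_a).
\]
Each $W-H\xi_a$ is smooth near $x_a$, while $W=O(|x|^{-1})$ and $\nabla W=O(|x|^{-2})$ at infinity. Hence $\int(\partial_ipU,\partial_ipU)=O(\varepsilon)$. The component of $U$ in $\Pi^\perp$ contributes a non-negative term to \eqref{identity}, so
\begin{equation}\label{lower}
4\pi M(\bxi)\ge I(\zeta_\varepsilon)-O(\varepsilon).
\end{equation}
Letting $\varepsilon\to0$ proves (ii).

By Step 1 we may now use \eqref{key}. With the third vector of the frame opposite to $\omega$, it gives $I(\zeta)\ge\int\sum_iQ_h(\partial_i\zeta)$. If $M(\bxi)=0$, then \eqref{lower} forces $\nabla\zeta_0=0$. Hence $\zeta_0=0$ and $pW=0$, so that $\Gamma_a\xi_a\in\Pi^\perp$ for every $a$. Since $Q_{\Gamma_a}(\xi_a)\ge0$ and $\Pi^\perp$ is negative definite, $\Gamma_a\xi_a=0$. This proves (iii).
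\end{proof}

For general $w\in\wts$ the form $M$ is the direct sum of the forms of the clusters. Thus $w\in\sol(h)$ if and only if \eqref{denefw} and (ii) hold, and also if and only if \eqref{denefw} and (iii) hold. The first description is a closed condition and the second gives an open one.

\begin{corollary}\label{cor:clopen}
For a fixed family $\bG$, the pairs $(w,h)$ with $w\in\sol(h)$ form an open and closed subset of the set of all $(w,h)\in\wts\times\cone$ satisfying \eqref{denefw}.
\end{corollary}

\begin{proof}
Closedness follows from (ii). For openness, fix a complement $S_a\subset S$ of the kernel of $\xi\mapsto\Gamma_a\xi$. Given \eqref{denefw}, the condition on $M$ in (iii) says that $M$ is positive definite on $\bigoplus_aS_a$. This is an open condition on $(w,h)$.
\end{proof}

We also note that \eqref{M} gives
\begin{equation}\label{mass}
M(\xi,\dots,\xi)=(\Gamma\xi,h\xi).
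\end{equation}
So if $\sol(h)\neq\emptyset$, the quadratic form $\xi\mapsto(\Gamma\xi,h\xi)$ is non-negative, and it is non-zero unless all the $\Gamma_a$ vanish.

\section{Proof of Theorem \ref{main}}\label{sec:proof}

We need two lemmas. The first describes what happens when centres collide.

\begin{lemma}\label{lem:collide}
Let $h^k\to h\in\cone$ and $w^k\in\sol(h^k)$. If the sequence $w^k$ is unbounded, then a contraction of $\bG$ with fewer elements, and with at least the same total entropy, has a BPS configuration in $h$.
\end{lemma}

\begin{proof}
Pass to a subsequence along which every $w^k_{ab}$ converges in $[0,\infty]$, with at least one limit infinite. By the triangle inequality, the relation ``$a=b$ or $w^k_{ab}\to\infty$'' partitions $A$ into blocks. For $a,b$ in distinct blocks $B,B'$, the limit of $w_{ab}^k$ is a finite number $\bar w_{BB'}$ depending only on the blocks. Choosing one representative in each block shows that $\bar w$ is a matrix of weights for the set of blocks.

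By \eqref{denefw}, the sum $\sum_{b\in B}\kappa_{ab}w^k_{ab}$ is bounded for each $a\in B$. So every block with at least two elements is collapsible, and $(\Gamma_B)_B$ is a contraction of $\bG$.

Sum \eqref{denefw} over $a\in B$. The terms with $b\in B$ cancel by antisymmetry, and in the limit we obtain \eqref{denefw} for $(\Gamma_B)$, $\bar w$ and $h$. Next evaluate \eqref{M} on tuples which are constant on each block. The terms with $a,b$ in the same block vanish, and in the limit we find that the form $M$ of the contracted data is non-negative.

Finally, fix a block $B$. Choose numbers $\rho_k\to0$ such that the diameter of $\{x^k_a:a\in B\}$ is $o(\rho_k)$, and points $y^k$ at distance $\rho_k$ from one of these centres. If $H^k$ is the harmonic function of the cluster containing $B$, then $\rho_kH^k(y^k)\to\Gamma_B$. Multiplying \eqref{key}, with $\eta=0$, by $\rho_k^2$ gives
\[
Q_{\Gamma_B}\ge\sum_{a\in B}Q_{\Gamma_a}\ge0 .
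\]
By Theorem \ref{thm:pos}, $\bar w$ is the matrix of weights of a BPS configuration. By Lemma \ref{lem:structure}(c), $\Sigma(\Gamma_B)\ge\sum_{a\in B}\Sigma(\Gamma_a)$.
\end{proof}

The second lemma says that, in the absence of collisions, configurations always survive when the attractor flow is run backwards. They also survive when it is run forwards, as long as they have not fallen apart. Its proof is a minimum principle, based on the harmonicity of the left side of \eqref{denef} under the motions $x_a\mapsto x_a+\vartheta_ae$, $e\in\R^3$. This kind of harmonicity is familiar from toric hyperk\"ahler geometry \cite{HKLR}.

\begin{lemma}\label{lem:persist}
Suppose that $\sol(h)$ is non-empty and bounded. Then $\sol(h+\tau\Gamma)\neq\emptyset$ for all $\tau<0$ close to $0$. If every element of $\sol(h)$ has a single cluster, the same holds for all $\tau>0$ close to $0$.
\end{lemma}

\begin{proof}
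The equations \eqref{denefw} for the background $h+\tau\Gamma$ say that $\theta(w,\tau)=0$, where
\[
\theta_a(w,\tau)=\ip{\Gamma_a}{h}+\sum_b\kappa_{ab}(w_{ab}+\tau).
\]
Note that $\sum_a\theta_a=0$, and that $|\theta(w,\tau)-\theta(w,0)|=c_0|\tau|$ for a constant $c_0$ depending only on $\bG$.

By Corollary \ref{cor:clopen}, $\sol(h)$ is compact, and there is $\delta>0$ such that the compact set
\[
\mathcal K=\{w\in\wts:\dist(w,\sol(h))\le\delta\}
\]
has the following property. For $|\tau|\le\delta$ we have $h+\tau\Gamma\in\cone$, and every zero of $\theta(\cdot,\tau)$ in $\mathcal K$ belongs to $\sol(h+\tau\Gamma)$. If all elements of $\sol(h)$ have a single cluster, we take $\delta$ so small that this is true of all elements of $\mathcal K$.

We minimize $\Phi=\frac12|\theta(\cdot,\tau)|^2$ over $\mathcal K$, and must show that the minimum is zero. At a minimizer $|\theta|\le c_0|\tau|$. On the other hand, $|\theta(\cdot,0)|$ is bounded away from zero on the compact set where $\dist(w,\sol(h))=\delta$. So for small $|\tau|$, which we now fix, all minimizers lie in the interior of $\mathcal K$ relative to $\wts$.

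\smallskip
{\em Step 1: at some minimizer, $\theta$ is constant on each cluster.} Choose a minimizer with as many clusters as possible, say $A_1,\dots,A_m$. Let $\mathcal X$ be the manifold of all $(x_a)_{a\in A}$ such that, for each $i$, the points with $a\in A_i$ are distinct and have sum zero. Each point of $\mathcal X$ determines weights with these clusters, so $\theta$ and $\Phi$ become smooth functions on $\mathcal X$.

Let $\mathcal Y\subset\mathcal X$ be the set of points whose weights are minimizers in $\mathcal K$. It is non-empty and compact. Indeed, distances within clusters are bounded below because $\mathcal K$ is bounded. They are bounded above because otherwise a limit would be a minimizer with more clusters. Let $\mathcal N$ be a compact neighbourhood of $\mathcal Y$ in $\mathcal X$ whose weights lie in $\mathcal K$.

Put $\Psi=\sum_a|x_a|^2$, and let $x^\lambda$ minimize $\Phi-\lambda\Psi$ on $\mathcal N$. As $\lambda\downarrow0$ these points accumulate only on $\mathcal Y$, so they are interior to $\mathcal N$ for small $\lambda$. Since $\Phi$ is invariant under translation of each cluster, no Lagrange multipliers appear, and at $x=x^\lambda$ we have
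\begin{equation}\label{grad}
2\lambda x_a=\nabla_{x_a}\Phi=-\sum_{b}\kappa_{ab}(\theta_a-\theta_b)\frac{x_a-x_b}{r_{ab}^3}.
\end{equation}
Here $b$ runs over the other elements of the cluster of $a$.

Let $\vartheta_a$ be the number $\theta_a(x^\lambda)$ minus the mean of $\theta(x^\lambda)$ over the cluster of $a$. For small $e\in\R^3$ the point $(x_a+\vartheta_ae)_a$ lies in $\mathcal N$. Along this family each $\theta_a$ is a harmonic function of $e$. Its gradient at $e=0$ is exactly the right side of \eqref{grad}, since $\vartheta_a-\vartheta_b=\theta_a-\theta_b$ within a cluster. Hence, at $e=0$,
\[
0\le\Delta_e(\Phi-\lambda\Psi)=\sum_a|\nabla_e\theta_a|^2-6\lambda\sum_a\vartheta_a^2=4\lambda^2\Psi-6\lambda\sum_a\vartheta_a^2 .
\]
As $\Psi$ is bounded on $\mathcal N$, it follows that $\vartheta\to0$ when $\lambda\to0$. An accumulation point of $x^\lambda$ is the required minimizer. We denote by $\theta^i$ the value of $\theta$ on $A_i$ there.

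\smallskip
{\em Step 2: these values vanish.} If $m=1$, this follows from $\sum_a\theta_a=0$, whatever the sign of $\tau$. That proves the second assertion of the lemma. Now let $m\geq2$ and $\tau<0$, and write $k_{ij}=\ip{\Gamma_{A_i}}{\Gamma_{A_j}}$.

Join two clusters $A_i$ and $A_j$ by placing them at a large distance $D$ from each other. The new weights lie in $\mathcal K$, and $\Phi$ changes by $(\theta^i-\theta^j)k_{ij}/D+O(D^{-2})$. By minimality,
\[
(\theta^i-\theta^j)\,k_{ij}\ge0 .
\]
On the other hand, summing $\theta_a$ over $A_i$ gives
\[
|A_i|\,\theta^i=\ip{\Gamma_{A_i}}{h}+\tau\sum_jk_{ij}.
\]
Thus $|\ip{\Gamma_{A_i}}{h}|\le c_1|\tau|$, with $c_1$ depending only on $\bG$. There are only finitely many numbers $\ip{\Gamma_B}{h}$, so $\ip{\Gamma_{A_i}}{h}=0$ if $|\tau|$ was chosen small enough. Consequently
\[
\sum_i|A_i|(\theta^i)^2=\tau\sum_{i<j}(\theta^i-\theta^j)\,k_{ij}\le0,
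\]
and $\theta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Stable causality was proved in Theorem \ref{thm:pos}. Write $h_s=h+s\Gamma$. For a single centre we have $H=h_{1/r}$ and $\omega=0$. The metric is then static, and a BPS configuration is the same thing as a flow tree. In what follows we use that a contraction of a contraction is a contraction, and that contractions of two disjoint subfamilies combine to a contraction of their union.

\smallskip
(i) We first prove the following claim, by induction on $|A|$. {\em If $h_s\in\cone$ for $0\le s\le\tau$ and $\sol(h_\tau)\neq\emptyset$, then a contraction of $\bG$ with at least the same total entropy has a BPS configuration in $h$.}

Let $\sigma$ be the infimum of those $s\in[0,\tau]$ for which $\sol(h_s)\ne\emptyset$. Suppose that a contraction with fewer elements, and at least the same total entropy, has a BPS configuration in $h_\sigma$. Then the claim follows from the induction hypothesis. Otherwise Lemma \ref{lem:collide} and Corollary \ref{cor:clopen} show that $\sol(h_\sigma)$ is non-empty and bounded. Lemma \ref{lem:persist} then forces $\sigma=0$, which proves the claim.

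We now argue by induction on the number of leaves of the tree. Let its first vertex be at $h_\tau$, with partition $A=L\sqcup R$. By induction, suitable contractions of the two subfamilies have BPS configurations in $h_\tau$. Taking all their clusters together, we obtain a BPS configuration in $h_\tau$ of a contraction of $\bG$ with at least the same total entropy. The claim transports it to $h$.

\smallskip
(ii) We use induction on $|A|$, and assume $|A|\ge2$. Let $T$ be the interval of all $\tau\ge0$ such that $h_s\in\cone$ and $\sol(h_s)\neq\emptyset$ for every $s\in[0,\tau]$. It contains $0$. Put $\sigma=\sup T$.

Suppose first that $\sigma=\infty$. Then the single charge $\Gamma$ has a flow tree in $h$. Choose $w^s\in\sol(h_s)$ for $s>0$, and put $d^s_{ab}=1/(w^s_{ab}+s)$ for $a\neq b$. This is a metric on $A$, because $r\mapsto r/(1+sr)$ is concave and increasing on $[0,\infty]$. Its diameter is at most $1/s$, and $\sum_{b\ne a}\kappa_{ab}/d^s_{ab}=-\ip{\Gamma_a}{h}$. So $A$ is collapsible, and $(\Gamma)$ is the required contraction.

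Now let $\sigma<\infty$. For $s\in T$, \eqref{mass} gives
\[
\frac{d}{ds}Q_{h_s}(\xi)=2(\Gamma\xi,h_s\xi)\ge0 .
\]
Hence $Q_{h_\sigma}\ge Q_h>0$, and $h_\sigma\in\cone$ by Lemma \ref{lem:structure}(b). At least one of the following holds:
\begin{itemize}
\item[(a)] a contraction of $\bG$ with fewer elements has a BPS configuration in $h_\sigma$;
\item[(b)] $\bG$ has a BPS configuration in $h_\sigma$ with more than one cluster.
\end{itemize}
Indeed, if (a) fails, then $\sol(h_\sigma)$ is non-empty and bounded by Lemma \ref{lem:collide} and Corollary \ref{cor:clopen}. If (b) failed as well, Lemma \ref{lem:persist} would extend $T$ beyond $\sigma$.

In case (a), the induction hypothesis gives a flow tree in $h_\sigma$ for a contraction of $\bG$. In case (b), let $L$ be one cluster and $R$ the union of the others. Then $\ip{\Gamma_L}{h_\sigma}=0$, and by induction contractions of both subfamilies have flow trees in $h_\sigma$. Together they form a flow tree in $h_\sigma$ for a contraction of $\bG$. In either case, adding the segment $\{h_s:0\le s\le\sigma\}$ to the first edge produces a flow tree in $h$.
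\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:exact} and \ref{cor:total}]
Summing \eqref{denefw} shows that every cluster $B$ satisfies $\ip{\Gamma_B}{h}=0$. Under the hypotheses of Corollary \ref{cor:exact} there is therefore only one cluster, and the only contraction of $\bG$ is $\bG$ itself.

For Corollary \ref{cor:total}, note that contractions preserve the total charge and keep all charges in $\Lambda$. It remains to see that a BPS configuration has just one cluster containing a non-zero charge. Each such cluster has total charge $m\Gamma$ with $m\in\mathbb Z$. By \eqref{mass}, the form $m(\Gamma\xi,h\xi)$ is non-negative and non-zero. So these integers are non-zero and have a common sign. Their sum is $1$, so there is exactly one of them.
\end{proof}

We close by comparing our flow trees with those of the literature.

\begin{remark}\label{rem:trees}
A vector $H\in\cone$ determines a point of the scalar manifold and a phase $\alpha$. For any charge $\Gamma'$, the numbers $d\Sigma_H(\Gamma')$ and $\pm\ip{\Gamma'}{H}$ are, up to a positive factor, the real and imaginary parts of $e^{-i\alpha}Z(\Gamma')$, where $Z$ is the central charge. A tree in the sense of \cite{D,DM} is therefore a flow tree in our sense.

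Conversely, let $H$ be a vertex of one of our trees, with $\Gamma_L,\Gamma_R\ne0$. Our definition only requires $e^{-i\alpha}Z(\Gamma_L)$ and $e^{-i\alpha}Z(\Gamma_R)$ to be real, but they are automatically positive. Indeed, by Theorem \ref{main}(i) and \eqref{mass}, the form $(\Gamma_L\xi,H\xi)$ is non-negative and non-zero. Differentiating $\det Q_H=\Sigma(H)^{\dim S}$ then gives $d\Sigma_H(\Gamma_L)>0$, and likewise for $R$. So every vertex is on a wall of marginal, and not anti-marginal, stability.
\end{remark}

\begin{remark}
We allow edges of length zero, and threshold vertices, at which $\ip{\Gamma_L}{\Gamma_R}=0$. This is why Theorem \ref{main} needs no genericity assumption. Threshold vertices are exceptional in the following sense. Suppose that $\Gamma_L$ and $\Gamma_R$ are linearly independent for all disjoint non-empty $L,R\subset A$. Then the backgrounds admitting a tree with a threshold vertex lie in finitely many hyperplanes of the symplectic complement $\Gamma^\perp$, each containing $\Gamma$.

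To see this, note that if the first vertex is a threshold vertex, then $h\in\Gamma^\perp\cap\Gamma_L^\perp$. If it is not, it is the image of $h$ under the projection of $\Gamma^\perp$ along $\Gamma$ onto $\Gamma_L^\perp\cap\Gamma_R^\perp$. By induction this image lies in one of finitely many hyperplanes of $\Gamma_L^\perp$ containing $\Gamma_L$, or in one of the analogous hyperplanes for $R$. None of these contains $\Gamma_L^\perp\cap\Gamma_R^\perp$, since that space and $\Gamma_L$ together span $\Gamma_L^\perp$, and similarly for $R$.
\end{remark}

\end{document}
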